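\documentclass[a4paper,11pt]{article}
\usepackage{mathpazo,fullpage,amsmath,amssymb,amsthm,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\kmed}{$k$-$\mathsf{median}$}
\newcommand{\kmean}{$k$-$\mathsf{means}$}
\newcommand{\kcen}{$k$-$\mathsf{center}$}
\newcommand{\NP}{$\mathsf{NP}$}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Clustering Without Candidate Centers:\\ Between the Factors Two and Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(k,p)$-clustering one chooses $k$ centers to minimize the sum of the $p$-th powers of the
distances from the input points to their nearest centers. If the centers must come from a list of
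candidates, it is \NP-hard to achieve ratio $3^p/e$. Cohen-Addad, Karthik and Lee (SODA '21) proved
that for $p=1$ and $p=2$ the hardness factors go \emph{up}, to $2$ and $4$, when the centers may be
placed anywhere in the $\ell_\infty$-metric. On the scale of distances, both factors equal $2$, which
is also the threshold for \kcen.

This paper shows that neither of these patterns is a general rule for clustering without candidate centers.
\begin{itemize}
\item In every normed space and for every $p\ge200$, continuous $(k,p)$-clustering has a randomized
polynomial-time $O(p^2)\cdot 2.9^p$-approximation that opens at most $k$ centers. For large $p$,
removing the candidates therefore makes the problem exponentially \emph{easier}. Even in Euclidean
space the previous ratio was $(3^p+2)/3+\eps$.
\item Assuming the Unique Games Conjecture, continuous minimum-norm clustering in the
$\ell_\infty$-metric is hard to approximate within $1+\sqrt2-\eps$. Moreover, no algorithm combines
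the factor $2$ for \kcen{} with any constant factor for \kmed.
\end{itemize}
The exact thresholds for continuous \kmed{} and \kmean{} remain open.
\end{abstract}

\section{Introduction}

Most center-based clustering problems have the same form: choose $k$ centers, list the distance from
each input point to its nearest center, and minimize a norm of this list. Minimizing the $p$-th power
of the $\ell_p$-norm is called $(k,p)$-clustering. The cases $p=1$ and $p=2$ are \kmed{} and \kmean,
and the $\ell_\infty$-norm gives \kcen. An arbitrary monotone symmetric norm gives
\emph{minimum-norm clustering}~\cite{CS19}. Each problem has a \emph{discrete} version, in which a
list of candidate centers is part of the input, and a \emph{continuous} version, in which every point
of the ambient space is allowed.

The discrete version is now fairly well understood. It is \NP-hard to approximate better than
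$1+(3^p-1)/e$ \cite{GK99,JMS02}, and by the Fr\'echet embedding this holds in the $\ell_\infty$-metric.
Byrka et al.\ obtained the ratio $(3^p+1)/2+\eps$ in general metrics~\cite{BGH26a} and, for $p\ge2$,
the ratio $(3^p+2)/3+\eps$ in Euclidean space~\cite{BGH26b}. A recent preprint~\cite{OAI26} matches the
lower bound for $p=1$. So in general metrics the discrete threshold is $\Theta(3^p)$.

Much less is known about the continuous version. Cohen-Addad, Karthik and Lee~\cite{CKL21} proved
hardness factors $2-\eps$ for \kmed{} and $4-\eps$ for \kmean{} in the $\ell_\infty$-metric. These exceed
$1+2/e$ and $1+8/e$, and they led to the surprising conclusion that continuous clustering is the harder
of the two. On the algorithmic side, using the input points as candidates loses a factor $2^p$, which
gives $O(6^p)$ overall. Chakrabarty, Negahbani and Sarkar~\cite{CNS22} avoided part of this loss for
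several objectives by a round-or-cut method. In Euclidean space discretization is almost free, and the
bound of~\cite{BGH26b} is the best we know of. None of these results gives a base below $3$.

\begin{center}
\textit{Is continuous clustering at least as hard as discrete clustering for every exponent $p$,\\
or can the freedom to place centers be used to break the $3^p$ barrier?}
\end{center}

The second question concerns the number $2$. After taking roots, it is the hardness factor
of~\cite{CKL21} for both \kmed{} and \kmean. It is the exact threshold for continuous \kcen{} in the
$\ell_\infty$-metric~\cite{Gon85,HS85,FG88}. For constant $k$ it can be achieved for every monotone norm,
by trying all sets of $k$ input points. We know of no larger hardness factor for any monotone symmetric norm.

\begin{center}
\textit{Is $2$ the approximation threshold of continuous clustering for every such norm?}
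\end{center}

\paragraph{Technical Barriers.}
The base $3$ comes from a path with three hops: from a point to its fractional center, to another point
of that center, and on to an open center. The \kcen{} algorithm saves one hop by opening centers at
input points, but it needs to know the optimal distance of each point. For finite $p$ a relaxation
provides only the $p$-th moment of that distance. Markov's inequality then gives the ratio
$(2\lambda)^p$ with $k/(1-\lambda^{-p})$ centers, for any $\lambda>1$ \cite{LV92}. The surplus is an
exponentially small fraction of $k$, and the whole difficulty is to remove it. Even if two neighboring
centers are replaced by their midpoint, some distances grow from $2\lambda$ to $3\lambda$. This may
happen to a $\lambda^{-p}$ fraction of the centers, and the ratio is $3^p$ again, whatever $\lambda$ is.

\subsection{Our Results}

We answer both questions. The $3^p$ barrier can be broken, and $2$ is not a universal threshold.

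\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||l|c|c||}
\hline
Continuous problem & Previous & This paper\\ \hline\hline
$(k,p)$-clustering, any normed space (algorithm) & $O(6^p)$, via \cite{BGH26a} & $O(p^2)\cdot\mathbf{2.9}^p$\\ \hline
$(k,p)$-clustering, Euclidean space (algorithm) & $O(3^p)$, via \cite{BGH26b} & $O(p^2)\cdot\mathbf{2.9}^p$\\ \hline
Minimum-norm, $\ell_\infty$-metric (hardness) & $2$ \cite{FG88,CKL21} & $\mathbf{1+\sqrt2}$ (UGC)\\ \hline
\end{tabular}
\caption{Results for clustering without candidate centers. All algorithms open at most $k$ centers.}
\end{table}

\subsubsection{Approximation Algorithm in Normed Spaces}

\begin{theorem}\label{thm:alg}
Let $p\ge200$. There is a randomized polynomial-time algorithm that, given $k$ and a finite set of points
in any normed space, outputs at most $k$ centers whose $(k,p)$-clustering cost is, with high probability,
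at most $120\,p^2\cdot2.9^p$ times the continuous optimum.
\end{theorem}

For the $\ell_p$-norm of the distances this is a ratio of $2.9+O(\log p/p)$. Since
$120\,p^2\cdot2.9^p<3^p/e$ for $p\ge600$, we obtain a separation in the direction opposite to that
of~\cite{CKL21}.

\begin{corollary}
For every fixed $p\ge600$, continuous $(k,p)$-clustering in the $\ell_\infty$-metric has a randomized
approximation algorithm whose ratio is \NP-hard to achieve for the discrete version. The quotient of
the discrete hardness factor and this ratio grows exponentially with $p$.
\end{corollary}

The theorem is asymptotic in $p$, and it says nothing new about \kmed{} or \kmean. The algorithm reads
only the distances between input points, and every center that it opens lies on a segment between two
of them.

The algorithm starts from a well-separated set of representatives and merges random pairs of them. As
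explained above, a merge hurts the points that are far from their representative. The new idea is that
such a point has its own ball, which can be added to the packing that certifies the lower bound on $k$.
There are two possibilities. Adding the ball may strengthen the certificate, and then we can afford a
center at the point. Otherwise the ball cuts into the balls of many other representatives. In that case
each of them can shift toward the point with a probability so small that its own points hardly suffer,
and yet one of them almost always comes close. A minimum cut decides between the two possibilities for
all points at once.

\subsubsection{Inapproximability Results in the $\ell_\infty$-metric}

\begin{theorem}[Informal statement of Theorem~\ref{thm:hard} and Corollary~\ref{cor:norm}]\label{thm:introhard}
Assume the Unique Games Conjecture. For all constants $a\in(0,1)$ and $\eps>0$, the following tasks in the
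$\ell_\infty$-metric are \NP-hard under randomized reductions.
\begin{itemize}
\item Given that some $k$ centers have \kcen{} cost at most $R$ and \kmed{} cost at most $C$, find $k$
centers with \kcen{} cost less than $(2+a)R$ and \kmed{} cost at most $(1/a-\eps)C$.
\item Approximate continuous minimum-norm clustering within $1+\sqrt2-\eps$.
\end{itemize}
\end{theorem}

The first task is the continuous form of the bicriteria problem of Alamdari and Shmoys~\cite{AS17}. The
reduction of~\cite{CKL21} has constant $k$, so it cannot go beyond the factor $2$. Ours has large $k$ and
two kinds of points. To cover the first kind within radius close to $2$, an algorithm must imitate the
greedy \kcen{} algorithm with nearly all of its centers. Those centers are then far from the points of
the second kind, which dominate the \kmed{} cost.

\subsection{Organization of the Paper}
Section~\ref{sec:prelims} fixes notation and describes the relaxation. Section~\ref{sec:alg} proves
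Theorem~\ref{thm:alg}. Section~\ref{sec:girth} constructs hard hypergraphs of large girth, and
Section~\ref{sec:hard} uses them to prove Theorem~\ref{thm:introhard}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notations.}
The input is a multiset $P$ of $n$ points in a normed space. We write $d(x,y)=\|x-y\|$ and
$d(x,S)=\min_{z\in S}d(x,z)$. Running times count arithmetic operations, comparisons and extractions of
roots. They are polynomial in $n$, $p$ and the logarithm of the ratio between the largest and the
smallest nonzero distance in $P$.

\paragraph{Clustering Objectives.}
The $(k,p)$-clustering cost of a set $S$ of centers is $\sum_{j\in P}d(j,S)^p$. Its minimum over all sets
of at most $k$ points of the space is denoted by $\OPT$. The \kcen{} cost is $\max_{j\in P}d(j,S)$. In
minimum-norm clustering the input also specifies a monotone norm on $\R^P$ that is invariant under
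permutations of the coordinates, and the cost is the norm of $(d(j,S))_{j\in P}$.

\paragraph{Packing Inequalities.}
A \emph{packing} is a set $Q\subseteq P$ with radii $r_j>0$ such that $r_i+r_j\le d(i,j)$ for all distinct
$i,j\in Q$. It defines the following linear inequality in the variables $(c_j)_{j\in P}$:
\begin{equation}\label{eq:pack}
\sum_{j\in Q}\Big(1-\frac{c_j}{r_j^p}\Big)\le k .
\end{equation}
This is a moment version of the disjoint-ball constraints of~\cite{CNS22}.

\begin{fact}\label{fact:valid}
If $|S|\le k$ and $c_j\ge d(j,S)^p$ for all $j$, then $c$ satisfies every packing inequality.
\end{fact}
\begin{proof}
Each term is at most $1$, and it is positive only if the open ball of radius $r_j$ around $j$ contains a
center. These balls are disjoint.
\end{proof}

\section{Approximability of Continuous $(k,p)$-Clustering in Normed Spaces}\label{sec:alg}

Throughout this section $p\ge200$. We first state the rounding result and deduce Theorem~\ref{thm:alg}
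from it by the round-or-cut method, as in~\cite{CNS22}.

\begin{theorem}\label{thm:round}
Given $c\in\R_{>0}^P$, one can find in polynomial time either a packing inequality that $c$ violates, or
a procedure for sampling a set $S$ of centers such that
\[
\Pr\big[\,|S|\le k\,\big]\ge\tfrac12
\qquad\text{and}\qquad
\E\big[d(j,S)^p\big]\le 5p^2\cdot2.9^p\,c_j\quad\text{for every }j\in P .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
If $P$ has at most $k$ distinct points, output them. Otherwise
$(d_{\min}/2)^p\le\OPT\le n\,d_{\max}^p$, where $d_{\min}$ and $d_{\max}$ are the extreme nonzero
distances. By trying powers of two and keeping the best result, we may assume that we know $U$ with
$\OPT\le U\le2\OPT$.

Let $K$ be the set of vectors $c$ that satisfy all packing inequalities, $c_j\ge U/n$ for all $j$, and
$\sum_jc_j\le3U$. Let $S^*$ be an optimal solution. By Fact~\ref{fact:valid}, $K$ contains the cube
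$\{c: U/n\le c_j-d(j,S^*)^p\le2U/n\text{ for all }j\}$. Run the ellipsoid method on $K$. At each query
point, check the last two kinds of constraints directly, and if they hold, apply
Theorem~\ref{thm:round}. Every cut keeps the cube, so within $\mathrm{poly}(n)$ steps we obtain a sampling
procedure for some $c$ with $\sum_jc_j\le6\OPT$.

The expected cost of a sample is at most $30p^2\cdot2.9^p\,\OPT$. By Markov's inequality, with probability
at least $1/4$ a sample has at most $k$ centers and costs at most four times this bound. We draw many
samples and output the cheapest one with at most $k$ centers (or any $k$ points if there is none).
\end{proof}

The rest of the section proves Theorem~\ref{thm:round}. Put $\rho_j:=c_j^{1/p}$.

\subsection{Representatives}

We begin with the usual filtering step~\cite{LV92,CGTS02}. Scan the points in nondecreasing order of
$\rho_j$. If an earlier representative lies within distance $2.9\rho_j$ of $j$, let $s(j)$ be such a
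representative. Otherwise make $j$ a representative and put $s(j)=j$. Let $I$ be the set of
representatives. Then
\begin{align}
&\rho_{s(j)}\le\rho_j\quad\text{and}\quad d(j,s(j))\le2.9\rho_j &&\text{for all }j\in P,\label{eq:close}\\
&d(s,t)>2.9\max(\rho_s,\rho_t)&&\text{for all distinct }s,t\in I.\label{eq:sep}
\end{align}
If $|I|\le k$, then $S=I$ proves the theorem. From now on assume $|I|>k$.

We will start with a center at each representative and apply two kinds of operations. A \emph{merge}
replaces two centers by one. A \emph{shift} moves one center toward a point that merges might hurt.

\subsection{Merges}

We build a packing on $I$ by a procedure in the style of the local ratio method~\cite{BE85}. Each $s\in I$
has a \emph{deficit} $\gamma_s$, initially $0$, and a radius $r_s:=\rho_s\gamma_s^{-1/p}$, initially
$\infty$. Let $m_0:=\frac12(\min_j\rho_j/d_{\max})^p$. Process the pairs $\{s,t\}\subseteq I$ in any order.
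If $r_s+r_t\le d(s,t)$, put $m_{st}=0$. Otherwise let $m_{st}$ be the first of the numbers
$m_0,2m_0,4m_0,\dots$ whose addition to both $\gamma_s$ and $\gamma_t$ gives $r_s+r_t\le d(s,t)$, and add
it to both.

Just after a pair with $m_{st}>0$ is processed, halving both deficits would give $r_s+r_t>d(s,t)$. If
$m_{st}>m_0$, this is because adding $m_{st}/2$ was not enough. If $m_{st}=m_0$, note that both new
deficits are at least $2m_0$, since both radii are at most $d_{\max}$. Their halves are then at most the
old deficits, which were not enough.

From now on $\gamma_s$ and $r_s$ denote the final values. The radii $r_s$ are finite and form a packing
on $I$. Define
\[
\Gamma:=\sum_{s\in I}\gamma_s=2\sum_{\{s,t\}}m_{st},\qquad\qquad \lambda_s:=(8/\gamma_s)^{1/p}.
\]
Call a pair $\{s,t\}$ \emph{good} if $m_{st}>0$ and, just after it was processed, each of the two deficits
had reached at least a quarter of its final value.

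\begin{claim}\label{cl:good}
The good pairs have total weight $\sum m_{st}\ge\Gamma/4$. Those that contain a given $s$ have total
weight at most $8\lambda_s^{-p}$. Every good pair satisfies $d(s,t)\le\lambda_s\rho_s+\lambda_t\rho_t$.
\end{claim}
\begin{proof}
Among the pairs that contain $s$, those after which the deficit of $s$ is still below $\gamma_s/4$ have
total weight less than $\gamma_s/4$. So the good pairs have weight at least $\Gamma/2-\Gamma/4$. The second
statement holds because $\gamma_s=8\lambda_s^{-p}$. For the third, halve both deficits just after the pair
is processed. The radii then sum to more than $d(s,t)$, and the deficits are at least $\gamma_s/8$ and
$\gamma_t/8$.
\end{proof}

In a good pair, the endpoint with the larger value of $\lambda$ is called the \emph{leader}, with ties
broken arbitrarily. The next claim chooses the point that replaces the two centers.

\begin{claim}\label{cl:merge}
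Let $\{s,t\}$ be a good pair with leader $s$. Then $\lambda_s>1.45$, and the segment from $s$ to $t$
contains a point $z_{st}$ such that:
\begin{enumerate}
\item $d(s,z_{st})\le(2.9\lambda_s-2.03)\rho_s$ and $d(s,z_{st})\le(3.42\lambda_s-2.9)\rho_s$;
\item if $\lambda_t<1.2$ then $z_{st}=t$, and otherwise $d(t,z_{st})\le2.9(\lambda_t-1)\rho_t$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $D=d(s,t)$ and $M=\max(\rho_s,\rho_t)$. By \eqref{eq:sep} and Claim~\ref{cl:good} we have
$2.9M<D\le2\lambda_sM$, so $\lambda_s>1.45$. We also have
\begin{equation}\label{eq:room}
2.9\lambda_s\rho_s+2.9\lambda_t\rho_t\ \ge\ D+1.9D\ >\ D+5.51M .
\end{equation}

Suppose that $\lambda_t<1.2$, and take $z_{st}=t$. Since $2.9\lambda_t\rho_t\le3.48M$, inequality
\eqref{eq:room} gives $D\le(2.9\lambda_s-2.03)\rho_s$. Moreover $\lambda_s\rho_s\ge D-1.2M>1.7M$. Hence
$\lambda_s>1.7$, which implies $2.9\lambda_s-2.03\le3.42\lambda_s-2.9$.

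Suppose that $\lambda_t\ge1.2$. The numbers $(2.9\lambda_s-2.61)\rho_s$ and $2.9(\lambda_t-1)\rho_t$ are
positive, and by \eqref{eq:room} their sum is at least $D$. So some point of the segment is within these
distances of $s$ and $t$ respectively. Both bounds in item~1 follow, because $\lambda_s>1.45$.
\end{proof}

\subsection{Shifts}

Call a point $j$ \emph{far} if $d(j,s(j))>2.03\rho_j$. The bounds of Claim~\ref{cl:merge} will be good
enough for all points except the far points of the leader. Such a point needs another center within
distance $4.2\rho_j$. Call $j$ \emph{exposed} if it is far and $d(j,t)>4.2\rho_j$ for all
$t\in I\setminus\{s(j)\}$.

Scan the exposed points in nondecreasing order of $\rho_j$, and add $j$ to a set $X$ unless some $x$
already in $X$ has $d(j,x)\le1.01(\rho_j+\rho_x)$. Then $X$ is disjoint from $I$, the radii $1.01\rho_x$
form a packing on $X$, and
\begin{equation}\label{eq:group}
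\text{every exposed $j$ has a point $x(j)\in X$ with }\ \rho_{x(j)}\le\rho_j\ \text{ and }\ d(j,x(j))\le2.02\rho_j .
\end{equation}
For $x\in X$ and $t\in I\setminus\{s(x)\}$, define
\[
\ell_{tx}:=\frac{d(t,x)-1.01\rho_x}{\rho_t},\qquad\qquad w_{tx}:=\ell_{tx}^{-p}.
\]
Call $(t,x)$ a \emph{conflict} if $\ell_{tx}\rho_t<r_t$. This means that the ball of $t$ would have to
shrink to make room for the ball of $x$, and $w_{tx}$ would be its new deficit.

\begin{claim}\label{cl:shift}
Let $(t,x)$ be a conflict. Then $\ell_{tx}>1.3$ and $r_t/2.23<\ell_{tx}\rho_t<r_t$. Moreover, the segment
from $t$ to $x$ contains a point $y_{tx}$ with
\[
d(t,y_{tx})\le2.9(\ell_{tx}-1)\rho_t\qquad\text{and}\qquad d(x,y_{tx})\le2.05\rho_x .
\]
\end{claim}
\begin{proof}
Let $D=d(t,x)$. Since $x$ is exposed, $D>4.2\rho_x$. Therefore
\[
d(t,s(x))\ \le\ D+2.9\rho_x\ <\ \frac{7.1}{3.19}\,(D-1.01\rho_x)\ <\ 2.23\,\ell_{tx}\rho_t .
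\]
The left side exceeds both $2.9\rho_t$ and $r_t$, which gives the bounds on $\ell_{tx}$. Now move from $t$
toward $x$ by the distance $\min\{D,\,2.9(\ell_{tx}-1)\rho_t\}$. If we do not reach $x$, the remaining
distance is
\[
D-2.9(D-1.01\rho_x)+2.9\rho_t\ <\ 5.829\rho_x-0.9D\ <\ 2.05\rho_x ,
\]
where we used $2.9\rho_t<D+2.9\rho_x$ and then $D>4.2\rho_x$.
\end{proof}

The following claim splits $X$ into the points that shifts can serve and a set $Y$ whose balls are cheap
to add to the packing.

\begin{claim}\label{cl:flow}
One can compute a set $Y\subseteq X$ and numbers $f_{tx}\ge0$, indexed by the conflicts, such that:
\begin{enumerate}
\item $\sum_tf_{tx}=p$ for every $x\in X\setminus Y$;
\item $\sum_xf_{tx}\le4p\cdot1.3^{-p}$ and $\sum_xf_{tx}\,\ell_{tx}^p\le4p(p+1)$ for every $t\in I$;
\item $\sum_{t\in I}w^*_t\le|Y|/4$, where $w_t^*$ is the largest $w_{tx}$ over the conflicts $(t,x)$ with
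$x\in Y$, and $w^*_t=0$ if there is none.
\end{enumerate}
\end{claim}
\begin{proof}
Build a network with a source, a sink, a node for each $x\in X$ and a node for each conflict. The source
has an arc of capacity $p$ to each $x$, and $x$ has an arc of infinite capacity to each conflict $(t,x)$.
For each $t$, sort its conflicts by weight, $w_1\le\dots\le w_h$, and join them in this order into a
directed path that ends at the sink. The arc that leaves the $i$-th conflict has capacity $4pw_i$.
Compute a maximum flow and a minimum cut. Let $f_{tx}$ be the flow from $x$ to $(t,x)$, and let $Y$ be the
part of $X$ on the source side of the cut. Arcs of the cut are saturated, which gives item~1.

If $w_t^*>0$, the conflict of weight $w_t^*$ is on the source side. So the cut contains an arc of the path
of $t$ with capacity at least $4pw_t^*$. Comparing with the cut around the source gives
$p|X\setminus Y|+4p\sum_tw_t^*\le p|X|$, which is item~3.

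For item~2, fix $t$, and let $F_i\le4pw_i$ be the flow on the $i$-th arc of its path. Then
$\sum_xf_{tx}=F_h\le4p\cdot1.3^{-p}$. By Claim~\ref{cl:shift}, $w_h/w_1\le2.23^p\le e^p$. Summation by
parts gives
\[
\sum_x\frac{f_{tx}}{w_{tx}}=\frac{F_h}{w_h}+\sum_{i<h}F_i\Big(\frac1{w_i}-\frac1{w_{i+1}}\Big)
\le4p\Big(1+\sum_{i<h}\ln\frac{w_{i+1}}{w_i}\Big)\le4p(1+p).\qedhere
\]
\end{proof}

\subsection{The Packing Inequality}

We test a single inequality. Give each $x\in Y$ the radius $1.01\rho_x$, and give each $t\in I$ the radius
\[
r'_t:=\min\Big\{r_t,\ \min_{x\in Y}\big(d(t,x)-1.01\rho_x\big)\Big\}.
\]
If $t=s(x)$, then $d(t,x)-1.01\rho_x>1.02\rho_x\ge1.02\rho_t$, because $x$ is far. If $t\ne s(x)$, this
quantity is $\ell_{tx}\rho_t>0$. So the radii are positive and form a packing on $I\cup Y$. If $c$
violates its inequality~\eqref{eq:pack}, we output that inequality and stop.

\begin{claim}\label{cl:excess}
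If $c$ satisfies this inequality, then $\Gamma\ge1$ and $|I|+|Y|-k\le2\Gamma$.
\end{claim}
\begin{proof}
For $t\in I$ we have $c_t/(r'_t)^p\le\gamma_t+w_t^*$, with an extra term $1.02^{-p}$ if $t=s(x)$ for some
$x\in Y$. By item~3 of Claim~\ref{cl:flow} and $p\ge200$, inequality~\eqref{eq:pack} gives
\[
|I|+|Y|-k\ \le\ \Gamma+|Y|\big(\tfrac14+1.02^{-p}+1.01^{-p}\big)\ \le\ \Gamma+|Y|/2 .
\]
Thus $(|I|-k)+|Y|/2\le\Gamma$. Both statements follow, since $|I|-k\ge1$.
\end{proof}

\subsection{Rounding}

\paragraph{Construction.}
Start with a center at every point of $I\cup Y$. The operations are as follows.
\begin{itemize}
\item For a good pair $\{s,t\}$ with leader $s$, the \emph{merge} replaces the centers at $s$ and $t$ by
one center at $z_{st}$. It \emph{involves} $s$ and $t$. It \emph{displaces} $s$, and it also displaces $t$
if $\lambda_t\ge1.2$. (If $\lambda_t<1.2$, it simply deletes the center at $s$.) Its probability is
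$64\,m_{st}$.
\item For a conflict $(t,x)$, the \emph{shift} moves the center at $t$ to $y_{tx}$. It involves and
displaces $t$. Its probability is $f_{tx}$.
\end{itemize}
A merge displaces only representatives with $\lambda\ge1.2$. So by Claims~\ref{cl:good} and~\ref{cl:flow},
the probabilities of the operations that displace any given representative sum to at most
\[
\theta:=512\cdot1.2^{-p}+4p\cdot1.3^{-p}<\tfrac1{32}.
\]
\emph{Propose} each operation independently with its probability. \emph{Execute} a proposed operation if
no other proposed operation displaces a representative that it involves. Two executed operations can then
share only a representative that neither displaces, so they do not interfere. Let $S$ be the resulting
set of centers.

\paragraph{Number of centers.}
We have $|S|\le|I|+|Y|-N$, where $N$ is the number of executed merges. Let $\mu$ be the expected number
of proposed merges. By Claims~\ref{cl:good} and~\ref{cl:excess}, $\mu\ge16\Gamma\ge16$. By Chebyshev's
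inequality, fewer than $\mu/2$ merges are proposed with probability at most $4/\mu\le1/4$. A proposed
merge fails to be executed with conditional probability at most $2\theta$. So by Markov's inequality, more
than $\mu/4$ of them fail with probability at most $8\theta\le1/4$. Hence, with probability at least
$1/2$, we have $N\ge\mu/4\ge2\Gamma$, and then $|S|\le k$ by Claim~\ref{cl:excess}.

\paragraph{Cost.}
We first show that a far point almost always has a center nearby.

\begin{claim}\label{cl:backup}
Let $j$ be far, and let $\alpha$ be a merge with leader $s(j)$. Conditioned on $\alpha$ being proposed, the
probability that $\alpha$ is executed and $d(j,S)>4.2\rho_j$ is at most $\theta+e^{1-p}$.
\end{claim}
\begin{proof}
Suppose that $j$ is not exposed, and let $t\ne s(j)$ be a representative with $d(j,t)\le4.2\rho_j$. If
$\alpha$ involves $t$, its center lies on the segment from $s(j)$ to $t$. By convexity of the norm, that
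center is within $4.2\rho_j$ of $j$. If $\alpha$ does not involve $t$, the center at $t$ stays in place with
conditional probability at least $1-\theta$.

Suppose that $j$ is exposed, and let $x=x(j)$ be as in \eqref{eq:group}. If $x\in Y$, then $x\in S$ and we
are done. Otherwise consider the shifts $(t,x)$ for which $\alpha$ does not involve $t$. By
Claim~\ref{cl:flow}, their probabilities sum to at least $p-2\theta\ge p-1$. So the probability that none
of them is proposed is at most $e^{1-p}$. If some are proposed, condition on the first one in a fixed
order. It is executed with probability at least $1-\theta$. In that case Claim~\ref{cl:shift} gives
$d(j,S)\le2.02\rho_j+2.05\rho_x\le4.2\rho_j$.
\end{proof}

Fix $j\in P$ and let $s=s(j)$. At most one executed operation displaces $s$. We go through the
possibilities, using \eqref{eq:close} each time.
\begin{enumerate}
\item If no executed operation displaces $s$, then $d(j,S)\le2.9\rho_j$.
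\item If the shift $(s,x)$ is executed, then
$d(j,S)\le2.9\rho_j+2.9(\ell_{sx}-1)\rho_s\le2.9\,\ell_{sx}\rho_j$.
\item If a merge displaces $s$ and $s$ is not its leader, then item~2 of Claim~\ref{cl:merge} gives
$d(j,S)\le2.9\lambda_s\rho_j$ in the same way.
\item If a merge with leader $s$ is executed and $j$ is not far, then
$d(j,S)\le2.03\rho_j+(2.9\lambda_s-2.03)\rho_s\le2.9\lambda_s\rho_j$.
\item If a merge with leader $s$ is executed and $j$ is far, then we always have
$d(j,S)\le2.9\rho_j+(3.42\lambda_s-2.9)\rho_s\le3.42\lambda_s\rho_j$. Outside the event of
Claim~\ref{cl:backup} we have $d(j,S)\le4.2\rho_j\le2.9\lambda_s\rho_j$, since $\lambda_s>1.45$.
\end{enumerate}
By Claim~\ref{cl:good}, the probabilities of the merges that involve $s$ sum to at most
$512\lambda_s^{-p}$. Together with item~2 of Claim~\ref{cl:flow}, this gives
\[
\frac{\E[d(j,S)^p]}{2.9^p\,c_j}\ \le\ 1+4p(p+1)+512\Big(1+\Big(\frac{3.42}{2.9}\Big)^p\big(\theta+e^{1-p}\big)\Big).
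\]
Since $3.42/(2.9\cdot1.2)<0.983$ and $p\ge200$, we have $(3.42/2.9)^p(\theta+e^{1-p})\le17$. So the right
side is at most $4p^2+4p+9217\le5p^2$. This completes the proof of Theorem~\ref{thm:round}.\qed

\section{Hardness of Hypergraph Vertex Cover with Large Girth}\label{sec:girth}

Our hardness result starts from the following theorem.

\begin{theorem}[Bansal and Khot \cite{BK10}]\label{thm:BK}
Assume the Unique Games Conjecture. For every integer $q\ge2$ and every $\eps>0$, given a $q$-uniform
hypergraph $(V,E)$, it is \NP-hard to tell which of the following holds:
\begin{itemize}
\item \textbf{\emph{Completeness}}: There are disjoint sets $V_1,\dots,V_q\subseteq V$, each of size at
least $(1-\eps)|V|/q$, such that every edge has at most one vertex in each $V_i$.
\item \textbf{\emph{Soundness}}: Every vertex cover has size at least $(1-\eps)|V|$.
\end{itemize}
\end{theorem}

We need a version with colored edges and without short cycles. The \emph{incidence graph} of $(V,E)$ is
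the bipartite graph that joins $v\in V$ to $e\in E$ whenever $v\in e$. The proof is a standard random lift,
of the kind used in \cite[Section~3]{CKL21}.

\begin{lemma}\label{lem:girth}
Assume the Unique Games Conjecture, and let $q\ge2$ and $\eps>0$. Consider $q$-uniform hypergraphs $(V,E)$
with $|V|\ge1/\eps$, in which every edge has a color in $[q]$ and the incidence graph has no cycle of
length at most $12$. It is \NP-hard, under randomized reductions, to tell which of the following holds:
\begin{itemize}
\item \textbf{\emph{Completeness}}: As in Theorem~\ref{thm:BK}.
\item \textbf{\emph{Soundness}}: For each color, every vertex cover of the edges of that color has size at
least $(1-2\eps)|V|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(V',E')$ be an instance of Theorem~\ref{thm:BK}. Let $C=\lceil16q/\eps^q\rceil$, let $B$ be a
sufficiently large polynomial in the size of the instance, and put $V=V'\times[B]$. We call
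$\{v\}\times[B]$ the cloud of $v$. For each $e\in E'$ and each color, create $CB$ edges of that color. Each
of them picks an independent uniform vertex from the cloud of every $v\in e$. Then delete one edge from
each cycle of length at most $12$ in the incidence graph.

\paragraph{Girth control.}
A cycle of length $2t$ is specified by $t$ of the $q|E'|CB$ edges and by the $t$ clouds in which
consecutive edges meet. The two vertices of the cycle in one edge lie in different clouds. So the $t$
coincidences are independent, and each has probability $1/B$. The expected number of deleted edges is
therefore at most $\sum_{t=2}^6(q^2|E'|C)^t$, which does not depend on $B$. With probability at least $0.9$,
fewer than $B$ edges are deleted.

\paragraph{Completeness.}
Replace each of the $q$ sets by the union of its clouds.

\paragraph{Soundness.}
Fix $e\in E'$, a color, and a subset of density at least $\eps$ in each cloud of $e$. The expected number
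of copies of $e$ of that color inside these subsets is at least $\eps^qCB\ge16qB$. By the Chernoff bound,
there are fewer than $8qB$ with probability at most $e^{-2qB}$. There are at most $q|E'|2^{qB}$ choices,
so with probability at least $0.9$ this happens for none of them.

Now let $W\subseteq V$ have size more than $2\eps|V|$. It has density at least $\eps$ in more than
$\eps|V'|$ clouds, and these include all the clouds of some edge of $E'$. So $W$ contains at least $8qB$
edges of each color before the deletions, and at least one afterwards.
\end{proof}

\section{Inapproximability of Continuous Minimum-Norm Clustering in the $\ell_\infty$-metric}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Assume the Unique Games Conjecture, and let $a,\eta\in(0,1)$ be rational. Given $k$ and a multiset
$P\subset\R^m$ in the $\ell_\infty$-metric, it is \NP-hard, under randomized reductions, to tell which of
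the following holds:
\begin{itemize}
\item \textbf{\emph{Completeness}}: Some set $S\subset\R^m$ of at most $k$ centers has
\[
\max_{j\in P}d(j,S)\le1\qquad\text{and}\qquad\frac1{|P|}\sum_{j\in P}d(j,S)\le a+\eta .
\]
\item \textbf{\emph{Soundness}}: Every set $S\subset\R^m$ of at most $k$ centers has
\[
\max_{j\in P}d(j,S)\ge2+a\qquad\text{or}\qquad\frac1{|P|}\sum_{j\in P}d(j,S)\ge1-\eta .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $q=\lceil2/\eta\rceil$ and $\eps=\eta/(4q^2)$, and let $(V,E)$ be an instance of Lemma~\ref{lem:girth}.

\paragraph{Construction.}
We define a graph $G$ with edge lengths. Its nodes are a \emph{site} $(v,i)$ for each $v\in V$ and
$i\in[q]$, a \emph{light} node for each $e\in E$, a \emph{heavy} node $h_v$ for each $v\in V$, and a hub $o$.
\begin{itemize}
\item A light node $e$ of color $i$ is joined to the site $(v,i)$, for each $v\in e$, with length $1$.
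\item A heavy node $h_v$ is joined to the sites $(v,1),\dots,(v,q-1)$ with length $a$. It is not joined to
$(v,q)$.
\item The hub is joined to each heavy node with length $1$.
\end{itemize}
Embed the shortest-path metric of $G$, truncated at $6$, isometrically in $\ell_\infty^m$ by the Fr\'echet
embedding, where $m$ is the number of nodes. The multiset $P$ contains each light node once and each heavy
node $\lceil|E|/\eps\rceil$ times. So light nodes form at most an $\eps$ fraction of $P$. Put
$k=\lfloor(1+q\eps)|V|\rfloor+1$.

\paragraph{Completeness.}
Let $V_0=V\setminus(V_1\cup\dots\cup V_q)$, so that $|V_0|\le\eps|V|$. Open the hub and, for each
$i\in[q]$, the sites $(v,i)$ with $v\in V_i\cup V_0$. These are at most $k$ centers. An edge that avoids
$V_0$ meets every $V_i$, so each light node is within distance $1$ of a center. Each heavy node is within
distance $1$ of the hub, and $h_v$ is within distance $a$ of a center unless $v\in V_q$. Since
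$|V_q|\le(1/q+\eps)|V|$, the average distance is at most $a+1/q+2\eps\le a+\eta$.

\paragraph{Soundness.}
Let $S$ be a set of at most $k$ centers with $\max_jd(j,S)<2+a$. For $z\in S$, let $F_z$ be the set of light
nodes at distance less than $2+a$ from $z$. These sets cover $E$. We say that a site $(v,i)$ \emph{hits} the
edges of color $i$ that contain $v$. Call $z$ \emph{near} if it is at distance less than $1$ from a heavy
node.

\begin{claim}\label{cl:sites}
For each $z\in S$, there are at most $q$ sites that together hit all of $F_z$. If $z$ is near, then $q-1$
sites suffice.
\end{claim}
\begin{proof}
Two members of $F_z$ are joined in $G$ by a path of length less than $4+2a$. Every light node is at
distance at least $2+a$ from the hub, so this path avoids the hub. Between consecutive light nodes, the
path either passes through one site, with length $2$, or through a site, a heavy node and another site,
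with length $2+2a$. In both cases the two edges share a vertex, and in the first case they have the same
color. Hence any two edges of $F_z$ either intersect, or have the same color and both intersect a third
edge of that color.

Suppose that all edges of $F_z$ intersect pairwise. The incidence graph has no cycle of length $4$ or $6$,
so they share a vertex $v$. The $q$ sites $(v,i)$ hit them all.

Otherwise let $f,g\in F_z$ be disjoint. They have the same color $i$, and they intersect an edge $e$ of
color $i$. In the incidence graph, $e$ is the midpoint of a path of length $4$ from $f$ to $g$. Let
$h\in F_z$. Add to this path shortest paths from $h$ to $f$ and to $g$, each of length at most $4$. The
union has at most $12$ edges, so it is a tree $T$. Consequently
\[
d_T(h,e)=\max\{d_T(h,f),d_T(h,g)\}-2\le2,
\]
and $h$ intersects $e$. If the color of $h$ were not $i$, then $h$ would intersect both $f$ and $g$. The
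same formula would give $h=e$, a contradiction. So the $q$ sites $(v,i)$ with $v\in e$ hit all of $F_z$.

Finally, suppose that $d(z,h_v)<1$. Then every member of $F_z$ is at distance less than $3+a$ from $h_v$. A
path from $h_v$ to a light node has length at least $3+a$ if it visits the hub or a second light node. So
every member of $F_z$ is hit by one of the sites $(v,1),\dots,(v,q-1)$.
\end{proof}

Let $N$ be the number of near centers. By Claim~\ref{cl:sites}, at most $qk-N$ sites hit all the edges. For
each color $i$, those of the form $(v,i)$ give a vertex cover of the edges of color $i$. Hence
$qk-N\ge q(1-2\eps)|V|$, and since $|V|\ge1/\eps$ we get
\[
N\le q(q+3)\eps|V| .
\]
Distinct heavy nodes are at distance $2$, so a center is at distance less than $1$ from at most one of
them. All but $N$ heavy nodes are therefore at distance at least $1$ from $S$. The average distance is at
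least $(1-\eps)(1-q(q+3)\eps)\ge1-\eta$.
\end{proof}

The first item of Theorem~\ref{thm:introhard} follows by taking $\eta$ small. The second is the following
corollary.

\begin{corollary}\label{cor:norm}
Assume the Unique Games Conjecture. For every $\eps>0$ it is \NP-hard, under randomized reductions, to
approximate continuous minimum-norm clustering in the $\ell_\infty$-metric within $1+\sqrt2-\eps$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:hard} and use the monotone symmetric norm
$u\mapsto\max\{\|u\|_\infty,\ \|u\|_1/(a|P|)\}$. The optimum is at most $1+\eta/a$ in the completeness case
and at least $\min\{2+a,\ (1-\eta)/a\}$ in the soundness case. As $a\to\sqrt2-1$ and $\eta\to0$, the
quotient tends to $1+\sqrt2$.
\end{proof}

\end{document}
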